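\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dep}{\operatorname{dep}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{How many scenarios does tail risk need?\\ Optimal problem-driven scenario generation for conditional value-at-risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Problem-driven scenario generation uses the loss function of a stochastic program to keep its scenario set small. This matters most for tail risk measures, where most sampled scenarios are wasted. It has not been known how small the set can be made.

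We settle this question for conditional value-at-risk at level $\beta$ and convex Lipschitz losses with a fixed number $k$ of decision variables. In the worst case, the number of scenarios needed to approximate the risk of every decision within $\varepsilon$ is of the exact order
\[
\min\Big\{\varepsilon^{-k/2},\ (1-\beta)^{-\frac{k-1}{k+3}}\,\varepsilon^{-\frac{2k}{k+3}}\Big\},
\]
uniformly in $\beta$ and $\varepsilon$. The upper bound holds for every distribution with integrable losses, whatever the dimension of the uncertainty. It is attained by moment matching followed by a sequence of linear programs with random objectives. The lower bound holds for two-stage linear programs. Up to a logarithmic factor it also holds for portfolio selection, even when scenarios may be placed anywhere.
\end{abstract}

\section{Introduction}

To solve a stochastic program, one usually replaces its distribution by finitely many weighted scenarios. Each scenario adds variables and constraints to the problem, so their number largely decides what can be solved.

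The cost is highest when the objective is a tail risk measure such as the conditional value-at-risk (CVaR) at a level $\beta$ close to one. Write $\kappa=1/(1-\beta)$. For a given decision, only one sample in $\kappa$ falls in the tail. Monte Carlo sampling needs of order $\kappa/\varepsilon^2$ scenarios to reach accuracy $\varepsilon$, even for a loss that equals $1$ with probability $1/(2\kappa)$ and $0$ otherwise.

Fairbrother, Turner and Wallace \cite{FTW} proposed to use the structure of the problem instead. They defined the \emph{risk region}, the set of outcomes that lie in the tail for some feasible decision, and merged all samples outside it into one scenario. They proved this method consistent and computed risk regions for two classes of problem. They also observed that the saving fades as the dimension grows, because the risk region fills the space. Their work leaves a basic question open. How few scenarios can \emph{any} problem-driven method achieve, and how must that number grow as $\beta\to1$?

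In this paper we answer the question for convex Lipschitz losses with $k$ decision variables. The smallest error that can be guaranteed with $n$ scenarios, uniformly over all decisions, is of order
\begin{equation}\label{eq:rate}
R(n):=n^{-2/k}\,\min\Big\{1,\ (\kappa/n)^{\frac{k-1}{2k}}\Big\}.
\end{equation}
There is a phase transition at $n=\kappa$. Below it, CVaR is as hard to represent as the worst-case loss, and the error does not depend on $\beta$. Above it, the error decays like $n^{-1/2-3/(2k)}$, which is faster than the Monte Carlo rate in every dimension. With two decision variables, for example, $\min\{\varepsilon^{-1},\kappa^{1/5}\varepsilon^{-4/5}\}$ scenarios take the place of $\kappa/\varepsilon^2$. With many decision variables and small $\varepsilon$, a factor close to $\kappa$ is unavoidable. So some loss of efficiency in high dimension is inherent in the problem, whichever method is used.

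The upper bound rests on two ideas. The first is to grade the risk region. The region itself may be the whole space, but the outcomes that exceed some decision's value-at-risk by a margin $t$ have probability $O((1-\beta)t^{-k/2})$. The second is that outcomes with a small margin behave like losses with a small Lipschitz constant, so their weights can be changed cheaply. The main obstacle is that the value-at-risk can oscillate much faster than these losses do. We show that it can do so only where little probability lies near the threshold.

The rest of the paper is arranged as follows. Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:setup} states the main theorem and introduces relaxed risk regions. Section~\ref{sec:gen} presents the scenario generation method, and Section~\ref{sec:analysis} analyses it. Sections~\ref{sec:lp} and~\ref{sec:portfolio} prove lower bounds for two-stage linear programs and for portfolio selection. Section~\ref{sec:var} treats value-at-risk, and Section~\ref{sec:conc} concludes.

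\paragraph{Notation} We write $|\cdot|$ for the Euclidean norm, $B$ for the unit ball of $\rr^k$, and $t_+=\max\{t,0\}$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_k,c_k$ may depend on $k$. A $\delta$-separated subset of a ball of radius $r$ has at most $(1+2r/\delta)^k$ points, and a maximal one has at least $(r/\delta)^k$ points.

\section{Related Work}\label{sec:related}

Classical scenario reduction minimizes a distance between distributions \cite{DGR}. Its limits for Wasserstein distances were studied in \cite{RSKW}. Such distances ignore the loss, and their rates of decay deteriorate with the dimension of the uncertainty. Henrion and R\"omisch \cite{HR} formulated problem-based scenario generation as best uniform approximation of the expected recourse function. We use the same criterion for CVaR. Besides \cite{FTW}, problem-driven methods for CVaR include those of \cite{AHP} and \cite{Zhuang}. We know of no earlier matching upper and lower bounds on the number of scenarios as a function of $\beta$ and $\varepsilon$.

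The closest results come from convex geometry, and concern the two ends of the range of $\beta$ for special losses. For affine losses and $\beta=1$, one approximates a convex body by a polytope. The rate is then $n^{-2/k}$, by work of Dudley \cite{Dudley} and Bronshtein and Ivanov \cite{BI}; see also \cite{AHV}. For $\beta=0$ and losses $|\theta\cdot x-b|$, one approximates a zonoid by a zonotope. The rate is then $n^{-1/2-3/(2k)}$. The lower bound is due to Bourgain, Lindenstrauss and Milman \cite{BLM}, and the upper bound to Matou\v{s}ek \cite{Mat} for $k\ge4$ and Siegel \cite{Siegel} for all $k$. Reis and Rothvoss \cite{RR} recently found the optimal dependence on the dimension for zonotopes. Formula \eqref{eq:rate} joins the two classical rates and applies to all convex losses.

We borrow several tools. The nets in Section~\ref{sec:match} are Dudley's, written in Minty's coordinates $x+\partial F(x)$. Removing a fixed fraction of the atoms at a time, with exact constraints on local linear terms, is the scheme of \cite{Mat,Siegel}. Our way of counting constraints follows Lovett and Meka \cite{LM}. The use of a random linear objective is due to Eldan and Singh \cite{ES}. The smoothing in Appendix~\ref{app:smooth} is a log-Laplace transform, as in the entropic barrier of \cite{BE}.

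\section{Scenario sets and relaxed risk regions}\label{sec:setup}

\subsection{The approximation problem}

\begin{definition}[Admissible problem]
An admissible problem consists of a probability measure $P$ on a measurable space $\Xi$ and a loss $f:\rr^k\times\Xi\to\rr$. Each $f(x,\cdot)$ is $P$-integrable, and each $f(\cdot,\xi)$ is convex and $1$-Lipschitz.
\end{definition}

No regularity in $\xi$ is required. After scaling, the definition covers two-stage linear programs with complete fixed recourse, deterministic costs and a bounded random technology matrix.

Fix $0<\beta<1$. Following \cite{RU}, the CVaR of a decision $x$ under a distribution $Q$ is
\[
F_Q(x)=\min_{\alpha\in\rr}G_Q(x,\alpha),\qquad G_Q(x,\alpha)=\alpha+\kappa\,\E_Q\big(f(x,\xi)-\alpha\big)_+ .
\]
The function $F_Q$ is convex and $1$-Lipschitz.

\begin{definition}[Scenario set]
A scenario set of size $n$ is a probability measure $Q$ on $\Xi$ with at most $n$ atoms. Its \emph{error} is $\sup_{x\in B}|F_Q(x)-F_P(x)|$.
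\end{definition}

A scenario set with error $\varepsilon$ yields $2\varepsilon$-optimal decisions for every first-stage cost and every feasible set in $B$, including sets defined by integer constraints. For $L$-Lipschitz losses on a ball of radius $r$, all errors below are multiplied by $Lr$.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $n\ge4$ and $0<\beta<1$.
\begin{enumerate}[(i)]
\item Every admissible problem has a scenario set of size $n$ with error at most $CkR(n)$. The set can also be made to reproduce the expectation of one prescribed integrable function $\varphi$.
\item There is an admissible problem, whose loss is the recourse function of a two-stage linear program, for which every scenario set of size $n$ has error at least $c_kR(n)$.
\end{enumerate}
\end{theorem}

Solving $R(n)=\varepsilon$ gives the formula in the abstract.

The function $\varphi$ allows unbounded Lipschitz constants. For the portfolio loss $-x\cdot\xi$, apply (i) to the loss truncated to zero on $\{|\xi|>\Lambda\}$, with $\varphi=|\xi|\mathbf 1_{\{|\xi|>\Lambda\}}$. The error for the original loss is at most $Ck\Lambda R(n)+2\kappa\E_P\varphi$. For Normal returns one can take $\Lambda$ of order $\sqrt{\log(n\kappa)}$.

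We use the following standard facts. Drop the subscript $P$, and for each $x$ choose a minimizer $\alpha(x)$ of $G(x,\cdot)$. There is a weight $q(x,\xi)\in[0,1]$ with $\kappa\E q(x,\xi)=1$, equal to $1$ where $f(x,\xi)>\alpha(x)$ and to $0$ where $f(x,\xi)<\alpha(x)$. It satisfies $F(x)=\kappa\E[q(x,\xi)f(x,\xi)]$. Since $t_+\ge qt$,
\begin{equation}\label{eq:dual}
F_Q(x')\ge\kappa\E_Q[q(x,\xi)f(x',\xi)]\quad\text{for all $x'$, whenever }\kappa\E_Qq(x,\xi)=1 .
\end{equation}
Let $g(x,\xi)$ be the subgradient of $f(\cdot,\xi)$ at $x$ of least norm, which is measurable in $\xi$. By \eqref{eq:dual}, $y(x):=\kappa\E[q(x,\xi)g(x,\xi)]\in B$ is a subgradient of $F$ at $x$.

\subsection{Relaxed risk regions}

The risk region of \cite{FTW} is a union of tails, one for each decision. If we ask for a margin $t$, finitely many decisions suffice.

\begin{theorem}\label{thm:cover}
Let $a:B\to\rr$ be bounded below and let $t>0$. There are at most $(1+4/\sqrt t)^k$ decisions $x_j\in B$ such that
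\[
\{\xi: f(x,\xi)>a(x)+t\text{ for some }x\in B\}\subseteq\bigcup_j\{\xi:f(x_j,\xi)>a(x_j)\}.
\]
\end{theorem}

When $a(x)$ is the value-at-risk of $x$, each set on the right has probability at most $1-\beta$.

\begin{proof}
Let $(z_j)$ be a $\sqrt t$-net of $2B$. Let $x_j$ minimize $a(x)+|x-z_j|^2/2$ over $B$ to within $t/2$. Suppose that $f(x,\xi)>a(x)+t$. Put $z=x+g(x,\xi)$, choose $j$ with $|z-z_j|\le\sqrt t$, and put $v=x_j-x$. The choice of $x_j$ gives
\[
a(x)\ge a(x_j)+v\cdot(x-z_j)+|v|^2/2-t/2 .
\]
Hence, by convexity,
\[
f(x_j,\xi)>a(x)+t+g(x,\xi)\cdot v\ge a(x_j)+t/2+v\cdot(z-z_j)+|v|^2/2\ge a(x_j).\qedhere
\]
\end{proof}

\section{Scenario generation}\label{sec:gen}

The method has two stages. The first is optimal when $n\le\kappa$, and in all cases it reduces the problem to a finite distribution. The second gives the faster rate for large $n$.

\subsection{Matching at a net of decisions}\label{sec:match}

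We use Richter's theorem \cite{Richter}: given $m$ integrable functions, one of them the constant $1$, there is a probability measure with at most $m$ atoms under which they have the same expectations.

\begin{proposition}\label{prop:match}
For $n\ge4$ there is a scenario set of size $n$ that reproduces $\E\varphi$ and has error at most $Cn^{-2/k}$.
\end{proposition}

\begin{proof}
If $n<30^k$, match $1$, $\varphi$, $q(0,\cdot)$ and $q(0,\cdot)f(0,\cdot)$. Then $G_Q(0,\alpha(0))=F(0)$, and with \eqref{eq:dual} this gives $F_Q(0)=F(0)$. The error is at most $2\le Cn^{-2/k}$.

Otherwise put $\delta=30n^{-1/k}\le1$. Choose at most $(5/\delta)^k$ points $x_j\in B$ such that every $x+y(x)$ with $x\in B$ is within $\delta$ of some $x_j+y(x_j)$. Also choose a $\delta$-net $(z_j)$ of $2B$ with at most $(5/\delta)^k$ points. Let $x_j'$ minimize $F(x)+|x-z_j|^2/2$ over $\rr^k$, so that $y_j':=z_j-x_j'\in\partial F(x_j')$. Match $1$, $\varphi$ and
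\[
q(x_j,\cdot),\qquad q(x_j,\cdot)f(x_j,\cdot),\qquad q(x_j,\cdot)g(x_j,\cdot),\qquad \big(f(x_j',\cdot)-\alpha(x_j')\big)_+ .
\]
These are at most $(k+3)(5/\delta)^k+2\le n$ scalar functions.

Let $x\in B$. By \eqref{eq:dual} and the inequality $u\cdot v\le|u+v|^2/4$, for a suitable $j$,
\[
F_Q(x)\ge F(x_j)+y(x_j)\cdot(x-x_j)\ge F(x)-(y(x)-y(x_j))\cdot(x-x_j)\ge F(x)-\delta^2/4 .
\]
For the other direction, take $y\in\partial F_Q(x)$ and $j$ with $|x+y-z_j|\le\delta$. As $F_Q(x_j')\le F(x_j')$,
\[
F_Q(x)\le F(x_j')+y\cdot(x-x_j')\le F(x)+(y-y_j')\cdot(x-x_j')\le F(x)+\delta^2/4.\qedhere
\]
\end{proof}

\subsection{Reweighting by linear programming}

Now let $P$ have $N$ atoms $\xi_i$ with probabilities $p_i>0$. Write $f_i=f(\cdot,\xi_i)$ and $\mu_i=\kappa p_i$, and regard $\mu$ as a measure on the indices. Put
\[
\alpha_0=\alpha(0),\qquad W=[\alpha_0-1,\alpha_0+1],\qquad \eta=N^{-2/k},
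\]
\[
\cS=\{(x,\alpha)\in B\times W:\ G(x,\alpha)\le F(x)+\eta\}.
\]
We replace $p_i$ by $p_i(1+\chi_i)$, where $\chi\in[-1,1]^N$ satisfies
\begin{gather}
\sum_i\mu_i\chi_i=0,\qquad \sum_i\mu_i\chi_i\,q(0,\xi_i)=0,\qquad\sum_i\mu_i\chi_i\,\varphi(\xi_i)=0,\label{eq:eqs}\\
\Big|\sum_i\mu_i\chi_i\,(f_i(x)-\alpha)_+\Big|\le\varepsilon\qquad\text{for all }(x,\alpha)\in\cS.\label{eq:ineqs}
\end{gather}

\begin{lemma}\label{lem:step}
If $2\varepsilon\le\eta$, the reweighted distribution $Q$ has error at most $\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{eq:eqs}, $Q$ is a probability measure. Under both $P$ and $Q$, the event $f(0,\xi)>\alpha_0$ has probability at most $1/\kappa$, and the event $f(0,\xi)\ge\alpha_0$ has probability at least $1/\kappa$. Fix $x\in B$. By Lipschitz continuity, both $G(x,\cdot)$ and $G_Q(x,\cdot)$ attain their minima in $W$. So we may take $\alpha(x)\in W$, and then $F_Q(x)\le G_Q(x,\alpha(x))\le F(x)+\varepsilon$.

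Let $\alpha\in W$. If $(x,\alpha)\in\cS$, then $G_Q(x,\alpha)\ge F(x)-\varepsilon$. Otherwise some $\alpha'$ between $\alpha(x)$ and $\alpha$ has $G(x,\alpha')=F(x)+\eta$. Then $G_Q(x,\alpha')\ge F(x)+\varepsilon\ge G_Q(x,\alpha(x))$, and convexity gives $G_Q(x,\alpha)\ge G_Q(x,\alpha')\ge F(x)$.
\end{proof}

An atom disappears when $\chi_i=-1$. To find many such coordinates, we show that the constraints are not very restrictive in the following sense.

\begin{definition}[Cost of a system]
A system is a countable family of inequalities $|w\cdot\chi|\le b$, with $w\in\rr^N$ and $b\ge0$. Its cost is the sum of $\exp(-b^2/(2|w|^2))$ over the inequalities with $w\ne0$. In particular an equation costs at most $1$.
\end{definition}

\begin{lemma}\label{lem:lp}
There are absolute constants $A,N_0,c_0>0$ with the following property. Let $N\ge N_0$, and let $K$ be the solution set of a system of cost at most $N/4$. Let $K'\supseteq AK$ be closed and convex, and let $\Gamma$ be a standard Normal vector. With probability at least $1/2$, every maximizer of $\Gamma\cdot\chi$ over $K'\cap[-1,1]^N$ has at least $c_0N$ coordinates equal to $\pm1$.
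\end{lemma}

This is a variant of \cite[Theorem~1.1]{ES} that permits equations. We prove it in Appendix~\ref{app:lp}. The main work is the next result, which is proved in Section~\ref{sec:analysis}.

\begin{proposition}\label{prop:key}
There are absolute constants $C_1\ge N_0$ and $C_2$ such that the following holds for $k\ge2$ and $N\ge C_1k^2\kappa$. There is a system of cost at most $N/4$ whose solutions satisfy \eqref{eq:eqs} and \eqref{eq:ineqs} with $\varepsilon=C_2kR(N)$.
\end{proposition}

Put $C_0=\max\{1,AC_2,\sqrt{C_1}\}$ and $\varepsilon_N=C_0kR(N)$. The method is given in Algorithm~\ref{alg}.

\begin{algorithm}[h]
\lIf{$k=1$ or $2\varepsilon_n>n^{-2/k}$}{return the set of size $n$ from Proposition~\ref{prop:match}}
Use Proposition~\ref{prop:match} to obtain a finite distribution with error at most $R(n)$\;
\While{the current distribution has $N>n$ atoms}{
Draw $\Gamma$, and maximize $\Gamma\cdot\chi$ over $\chi\in[-1,1]^N$ subject to \eqref{eq:eqs} and \eqref{eq:ineqs} for the current distribution, with $\varepsilon=\varepsilon_N$\;
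Replace $\chi$ by $-\chi$ if this gives more coordinates equal to $-1$\;
\lIf{at least $c_0N/2$ coordinates equal $-1$}{replace each $p_i$ by $p_i(1+\chi_i)$}
}
\caption{Scenario generation by reweighting}\label{alg}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If the algorithm returns in its first line, the error is at most $Cn^{-2/k}\le CkR(n)$. Otherwise every $N\ge n$ satisfies $2\varepsilon_N\le N^{-2/k}$, and therefore $N\ge(2C_0k)^2\kappa$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:lp}, each pass of the loop succeeds with probability at least $1/2$. A success removes a fraction at least $c_0/2$ of the atoms. By Lemma~\ref{lem:step} it adds at most $\varepsilon_N$ to the error. For $N\ge\kappa$, $\varepsilon_N$ is proportional to $N^{-(k+3)/(2k)}$. So these errors are dominated by a geometric series with sum at most $C\varepsilon_n$. Every stage preserves $\E\varphi$.
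\end{proof}

The left side of \eqref{eq:ineqs} is $2\kappa$-Lipschitz in $(x,\alpha)$. Imposing it only on an $(\varepsilon_N/N)$-net of $\cS$ therefore changes only the constants. For fixed $k$, each pass is then a linear program of size polynomial in $N$. The algorithm does not need to know the system in Proposition~\ref{prop:key}.

\section{Analysis of the reweighting step}\label{sec:analysis}

Throughout this section $k\ge2$. We first bound the losses from above. Put $b_i=(f_i(0)-\alpha_0-2)_+$ and replace $f_i$ by $f_i-b_i$. On $B\times W$ this lowers $(f_i(x)-\alpha)_+$ by the constant $b_i$, and it leaves $\cS$ unchanged. At the price of the extra equation $\sum_i\mu_i\chi_ib_i=0$, we may therefore assume that the \emph{excess}
\[
d_i:=\max_{(x,\alpha)\in\cS}(f_i(x)-\alpha)_+
\]
is at most $4$ for every $i$. For $x\in B$ we choose $\alpha(x)\in W$, so that $(x,\alpha(x))\in\cS$.

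\subsection{Scenarios of small excess}

The next lemma is proved in Appendix~\ref{app:smooth}. It shows that a convex function lying only slightly above $H$ varies slowly relative to $H$, in suitable coordinates.

\begin{lemma}\label{lem:smooth}
Let $H$ be convex and $1$-Lipschitz on $\rr^k$, and let $T>0$. There is a smooth convex $\Phi$ with $|\nabla\Phi|\le1$ such that, for every convex $\phi\le H+T$ on $\rr^k$, the function $u=\max\{\phi-H,-kT\}$ satisfies
\[
|u(x')-u(x)|^2\le121k^2\,T\,(\nabla\Phi(x')-\nabla\Phi(x))\cdot(x'-x).
\]
\end{lemma}

\begin{proposition}\label{prop:class}
Let $I$ be a set of indices with $\mu_i\le m$ and $d_i\le s^2$ for $i\in I$, where $0<s\le4$. Let $\delta\ge\sqrt\eta$. There is a system of cost at most $Ck\max\{1,(30/\delta)^k\}$ whose solutions satisfy
\[
\Big|\sum_{i\in I}\mu_i\chi_i(f_i(x)-\alpha)_+\Big|\le Ck\sqrt{m\max\{s,\delta\}\,\delta^3}\qquad\text{for all }(x,\alpha)\in\cS .
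\]
\end{proposition}

\begin{proof}
Assume $I\neq\emptyset$. Vectors and sums are indexed by $I$ unless we say otherwise. Write $\langle v\rangle=\sum_i\mu_i\chi_iv_i$. To \emph{bound $v$ by $b$} means to add $|\langle v\rangle|\le b$ to the system. The normal vector of this inequality has squared norm at most $m\sum_i\mu_iv_i^2$. Put
\[
T=49\max\{s,\delta\}^2,\qquad\omega=6k\sqrt T,\qquad\Delta=\omega\delta<kT,\qquad\sigma=\sqrt{m\Delta\delta^2}.
\]
It suffices to obtain the bound $C\sqrt k\,\sigma$.

\medskip\noindent\emph{Step 1: coordinates.}
Let $H=\max_{i\in I}f_i-T$ and $u_i=\max\{f_i-H,-kT\}\le T$. For $(x,\alpha)\in\cS$ put $\tau=\alpha-H(x)$. Since $d_i\le T$, we have $\tau\ge0$, and so
\[
(f_i(x)-\alpha)_+=(u_i(x)-\tau)_+ .
\]
We label the points of $\cS$ by $(x,\tau)$ from now on. Take $\Phi$ from Lemma~\ref{lem:smooth} and put
\[
z(x)=x+y(x)+\nabla\Phi(x)\in3B .
\]
Both $y$ and $\nabla\Phi$ are monotone maps. Hence $(y(x)-y(x'))\cdot(x-x')$ and $(\nabla\Phi(x)-\nabla\Phi(x'))\cdot(x-x')$ are each at most $|z(x)-z(x')|^2/4$. In particular
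\begin{equation}\label{eq:lip}
|u_i(x)-u_i(x')|\le\omega|z(x)-z(x')| .
\end{equation}

For each $l\ge0$ put $a=2^l\delta$. We partition $B$ into at most $\max\{1,(30/a)^k\}$ \emph{cells of level $l$}, each with an image under $z$ of diameter at most $a$, so that the partitions are nested. To do this, take an $a/4$-net of $3B$ at each level. Attach each $z(x)$ to a nearest point of the first net, and each net point to a nearest point of the next net. Once $a\ge6$, use a single cell.

\medskip\noindent\emph{Step 2: little mass lies in the range of the threshold.}
Let $D$ be a cell of level $l$, let $a=2^l\delta$, and let $\cS_D$ be the part of $\cS$ over $D$. Fix a point $x_D\in D$ and put
\[
\tau_D=\alpha(x_D)-H(x_D),\qquad c_i=c_i^D=u_i(x_D),\qquad q_i=q(x_D,\xi_i),\qquad g_i=g(x_D,\xi_i),
\]
\[
\lambda_i(x)=f_i(x_D)+g_i\cdot(x-x_D)-H(x)\le u_i(x).
\]
If $q_i>0$ then $c_i=\lambda_i(x_D)\ge\tau_D$, and if $q_i<1$ then $c_i\le\tau_D$. For $(x,\tau)\in\cS_D$ define the remainder
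\[
r_i=(u_i(x)-\tau)_+-q_i(\lambda_i(x)-\tau)=(f_i(x)-\alpha)_+-q_i\big(f_i(x_D)+g_i\cdot(x-x_D)-\alpha\big).
\]
The last expression is nonnegative for all $N$ indices. Its $\mu$-weighted sum over all of them is $G(x,\alpha)-F(x_D)-y(x_D)\cdot(x-x_D)$. Therefore
\begin{equation}\label{eq:breg}
\sum_i\mu_ir_i\le\eta+(y(x)-y(x_D))\cdot(x-x_D)\le2a^2 .
\end{equation}

Let $\hat\tau$ be the point of $[\tau-\omega a,\tau+\omega a]$ nearest to $\tau_D$, and define
\[
\rho_i(\zeta)=(c_i-\zeta)_+-q_i(c_i-\zeta)=q_i(\zeta-c_i)_++(1-q_i)(c_i-\zeta)_+ .
\]
In the last expression the second term vanishes for $\zeta\ge\tau_D$, and the first for $\zeta\le\tau_D$. Using $\lambda_i\le u_i$ and \eqref{eq:lip}, we get
\begin{equation}\label{eq:rrho}
r_i\ge q_i(\tau-\omega a-c_i)_++(1-q_i)(c_i-\tau-\omega a)_+\ge\rho_i(\hat\tau).
\end{equation}

Let $J_D$ and $K_D$ be the smallest closed intervals containing all the values of $\tau$ and of $\hat\tau$, respectively, on $\cS_D$. Then $\tau_D\in K_D\subseteq J_D$, and their corresponding endpoints differ by at most $\omega a$. Write $\dep_D(\zeta)$ for the distance from $\zeta$ to $\rr\setminus K_D$, and call it the \emph{depth} of $\zeta$. If $K_D=[\zeta^-,\zeta^+]$ contains $c_i$, then
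\[
\rho_i(\zeta^+)+\rho_i(\zeta^-)\ge q_i(\zeta^+-c_i)+(1-q_i)(c_i-\zeta^-)\ge\dep_D(c_i).
\]
By \eqref{eq:breg}, \eqref{eq:rrho} and continuity of $\rho_i$, it follows that
\begin{equation}\label{eq:depth}
\sum_i\mu_i\dep_D(c_i^D)\le4a^2 .
\end{equation}

\medskip\noindent\emph{Step 3: a decomposition.}
Let $D$ be of level $0$. Suppose $q_i>0$. Lemma~\ref{lem:smooth} applies to the affine function $\lambda_i+H\le f_i$, so $\max\{\lambda_i,-kT\}$ satisfies \eqref{eq:lip}. Since $\lambda_i(x_D)\ge0$ and $\Delta<kT$, this maximum equals $\lambda_i$ on $D$. So $\lambda_i$ itself satisfies \eqref{eq:lip} on $D$.

It follows that $r_i\le\rho_i(\tau)+2\Delta\le\rho_i(\hat\tau)+3\Delta$ for every $i$. Thus $e_i:=r_i-\rho_i(\hat\tau)$ satisfies
\begin{equation}\label{eq:e}
0\le e_i\le3\Delta,\qquad\sum_i\mu_ie_i\le2\delta^2 .
\end{equation}
By the definitions,
\begin{equation}\label{eq:decomp}
(f_i(x)-\alpha)_+=q_i\big[g_i\cdot(x-x_D)+H(x_D)-\alpha+\hat\tau\big]+e_i+(c_i-\hat\tau)_+ .
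\end{equation}
We bound $(q_i)$ and the $k$ coordinates of $(q_ig_i)$ by $0$. This removes the first term at a cost of at most $k+1$ per cell.

\medskip\noindent\emph{Step 4: the second term.}
Regard $e_i$ as a function of the three numbers $u_i(x)$, $\lambda_i(x)$ and $\tau$. It is $1$-Lipschitz in each. Since $|u_i(x)-c_i|\le\Delta$, its derivative in $\tau$ vanishes unless $|\tau-\tau_D|\le\Delta$ or $|\tau-c_i|\le\Delta$.

Let $E$ be the set of points of $J_D$ within $3\Delta$ of $\tau_D$ or of an endpoint of $J_D$. Define
\[
\gamma(\zeta)=1/\Delta\ \text{ on }E,\qquad \gamma(\zeta)=\delta^{-2}\mu\{i\in I:|c_i-\zeta|\le\Delta\}\ \text{ on }J_D\setminus E .
\]
Every $c_i$ counted here has depth at least $\Delta$. So \eqref{eq:depth} gives $\int_{J_D}\gamma\le12+8$.

Let $0<\theta\le1$. Cut $J_D$ into at most $21/\theta$ intervals on which $\gamma$ has integral at most $\theta$. Cut $D$ into at most $(5/\theta)^k$ pieces whose images under $z$ have diameter at most $\theta\delta$. This divides $\cS_D$ into at most $(21/\theta)^{k+1}$ parts.

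Let $e,e'$ be the vectors at two points $(x,\tau),(x',\tau')$ of one part. Then $|e_i-e_i'|\le3\theta\Delta+v_i$, where $v_i$ is the length of the set of $\zeta\notin E$ between $\tau$ and $\tau'$ with $|\zeta-c_i|\le\Delta$. Also $\sum_i\mu_iv_i\le\theta\delta^2$. By \eqref{eq:e},
\begin{equation}\label{eq:ediff}
\sum_i\mu_i(e_i-e_i')^2\le3\theta\Delta\sum_i\mu_i(e_i+e_i')+3\Delta\sum_i\mu_iv_i\le15\,\theta\Delta\delta^2 .
\end{equation}

Take $\theta=4^{-j}$ for $j\ge0$, and choose a representative in each part. For a point of $\cS_D$, let $e^{(j)}$ be the vector at the representative of its part, and put $e^{(-1)}=0$. Then $e^{(j)}\to e$. The difference $e^{(j)}-e^{(j-1)}$ takes at most $(21\cdot4^j)^{2k+2}$ values. By \eqref{eq:e} and \eqref{eq:ediff}, the corresponding normal vectors have norm at most $12\cdot2^{-j}\sigma$. We bound all these differences by $C\sqrt{k(j+1)}\,2^{-j}\sigma$. For large $C$ this costs at most $1$ per cell in total, and it gives $|\langle e\rangle|\le C\sqrt k\,\sigma$ on $\cS_D$.

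\medskip\noindent\emph{Step 5: expanding the third term in tents.}
It remains to control $\langle(c-\zeta)_+\rangle$ for $\zeta\in K_D$. If $K_D$ is a point, one equation does this. Otherwise consider the scales $t=2^j\Delta$ with $j\in\mathbb Z$, and let $t_*$ be the largest that is at most $|K_D|/16$. We bound $(c-b)_+$ by $0$ for each of the at most $33$ points $b\in t_*\mathbb Z\cap K_D$.

Fix $\zeta\in K_D$. For $t\le t_*$ choose an interval between consecutive points of $t\mathbb Z$, at a distance between $4t$ and $5t$ from $\zeta$, on the side of $\zeta$ that faces the midpoint of $K_D$. (If $\zeta$ is the midpoint, fix either side.) Let $\psi_t(u)$ be the continuous function that is $0$ to the left of this interval, $u-\zeta$ to the right of it, and affine on it. The equations just added give $\langle\psi_{t_*}(c)\rangle=0$. Also $\psi_t(u)\to(u-\zeta)_+$ as $t\to0$.

For $t<t_*$, the difference $\psi_t-\psi_{2t}$ is piecewise affine with nodes in $t\mathbb Z$, and is at most $12t$ in absolute value. It vanishes except at distances between $4t$ and $12t$ from $\zeta$ on the chosen side. So it is a combination of at most $8$ \emph{tents}
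\[
\Lambda_{t,b}(u)=(t-|u-b|)_+,\qquad b\in t\mathbb Z,\quad\dep_D(b)\ge4t,
\]
with coefficients at most $12$ in absolute value. Since $K_D\subseteq[0,\infty)$ and $c_i\le T$, the vector $\Lambda_{t,b}(c)$ is zero when $t\ge T$. It therefore suffices to ensure, for all these tents with $t=2^j\Delta<T$, that
\begin{equation}\label{eq:tentgoal}
|\langle\Lambda_{t,b}(c^D)\rangle|\le
\begin{cases}2^{j/4}\sigma,&j\le0,\\ (j+1)2^{-j/8}\sigma,&j\ge1.\end{cases}
\end{equation}
These bounds sum over $j$ to at most $C\sigma$.

\medskip\noindent\emph{Step 6: the cost of the tents.}
Let $D$ be a cell of any level $l$, with $a=2^l\delta$, and fix $t$. For $b\in t\mathbb Z$ with $\nu_b:=\dep_D(b)/t\ge3$, put $m_b=\mu\{i\in I:|c_i^D-b|<2t\}$. Each $c_i^D$ counted in $m_b$ has depth at least $\nu_bt/3$, and is counted for at most four values of $b$. So \eqref{eq:depth} gives $\sum_b\nu_bm_b\le48a^2/t$. At most two of the $\nu_b$ lie in any half-open unit interval. By H\"older's inequality,
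\[
\sum_bm_b^{3/5}\le\Big(\sum_b\nu_bm_b\Big)^{3/5}\Big(\sum_b\nu_b^{-3/2}\Big)^{2/5}\le C(a^2/t)^{3/5}.
\]
Suppose that for each such $b$ we have a vector supported on the indices counted in $m_b$, with entries at most $h$ in absolute value. Since $\exp(-x)\le x^{-3/5}$ for $x>0$, bounding all these vectors by $\varsigma$ costs at most
\begin{equation}\label{eq:tentcost}
C\Big(\frac{mh^2a^2}{t\,\varsigma^2}\Big)^{3/5}.
\end{equation}

For $j\le0$ we impose \eqref{eq:tentgoal} directly. Taking $h=t$ and $a=\delta$ in \eqref{eq:tentcost} gives a cost of $C2^{3j/10}$ per cell of level $0$. This is summable over $j\le0$.

For $j\ge1$ we share the constraints between cells. The condition $t<T$ gives $2^j\delta<T/\omega\le\max\{s,\delta\}$, and hence $2^j\delta\le s\le4$. So for $l\le j$ there are at most $4^{-l}(30/\delta)^k$ cells of level $l$. For each such cell $D$, with parent $D'$, and each $b\in t\mathbb Z$ with $\dep_D(b)\ge3t$, we bound the vector
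\[
\Lambda_{t,b}(c^D)-\Lambda_{t,b}(c^{D'})\quad\text{if }l<j,\qquad\qquad\Lambda_{t,b}(c^D)\quad\text{if }l=j,
\]
by $2^{-j/8}\sigma$. By \eqref{eq:lip}, $|c_i^D-c_i^{D'}|\le2^{l+1}\Delta\le t$ when $l<j$. In both cases the vector is therefore supported on the indices counted in $m_b$, and its entries are at most $h=2^{l+1}\Delta$ in absolute value. By \eqref{eq:tentcost} the cost is at most $C2^{12l/5-9j/20}$ per cell. The total is at most
\[
C(30/\delta)^k\sum_{j\ge1}\sum_{l=0}^j2^{2l/5-9j/20}\le C(30/\delta)^k\sum_{j\ge1}2^{-j/20}\le C(30/\delta)^k .
\]

Finally, let $D_0\subseteq\dots\subseteq D_j$ be a cell of level $0$ and its ancestors, and let $\dep_{D_0}(b)\ge4t$. We have $K_{D_0}\subseteq J_{D_l}$, and the endpoints of $K_{D_l}$ are within $2^l\Delta\le t$ of those of $J_{D_l}$. So $\dep_{D_l}(b)\ge3t$ for all $l\le j$. The vector $\Lambda_{t,b}(c^{D_0})$ is thus a telescoping sum of $j+1$ vectors that we have bounded, and \eqref{eq:tentgoal} follows.

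All three terms in \eqref{eq:decomp} are now controlled, at the stated cost.
\end{proof}

\subsection{Combining the classes}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $s_l=2^l\kappa^{-1/k}$. Class $0$ consists of the indices with $d_i\le s_0^2$. For $l\ge1$, class $l$ consists of those with $s_{l-1}^2<d_i\le s_l^2$. A nonempty class has $s_l\le4$, so there are at most $3+\log_2N$ of them.

We first show that
\begin{equation}\label{eq:mass}
\mu(\text{class }l)\le512\,\kappa\,4^{-l}.
\end{equation}
This is trivial for $l\le4$, since the total mass is $\kappa$. Let $l>4$. For $(x,\alpha)\in\cS$,
\[
-\eta\le G(x,\alpha+\eta)-G(x,\alpha)\le\eta-\eta\,\mu\{i:f_i(x)>\alpha+\eta\}.
\]
So $a(x):=\eta+\min\{\alpha:(x,\alpha)\in\cS\}$ satisfies $\mu\{i:f_i(x)>a(x)\}\le2$. Since $N\ge\kappa$ we have $\eta\le s_0^2$, and hence $s_{l-1}^2-\eta\ge s_l^2/9$. Every $i$ in class $l$ therefore has $f_i(x)>a(x)+s_l^2/9$ for some $x\in B$. By Theorem~\ref{thm:cover}, a nonempty class has mass at most
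\[
2(1+12/s_l)^k\le2(16/s_l)^k=2\kappa(16\cdot2^{-l})^k .
\]
As $k\ge2$, this proves \eqref{eq:mass}.

Put $m_l=C_3\kappa2^{-3l/2}/N$. By \eqref{eq:mass}, class $l$ has at most $512\cdot2^{-l/2}N/C_3$ indices with $\mu_i>m_l$. We impose $\chi_i=0$ for all of them. For large $C_3$ this costs at most $N/10$.

To the remaining indices of class $l$ we apply Proposition~\ref{prop:class}, with $m=m_l$, $s=s_l$ and
\[
\delta=\delta_l=C_4\,(2^{-l/10}N)^{-1/k}\ge\sqrt\eta .
\]
These systems cost at most $Ck(3+\log_2N)+Ck(30/C_4)^kN$ in total. This is at most $N/10$ when $C_4$ and $C_1$ are large, because $N\ge C_1k^2$. With the three equations in \eqref{eq:eqs} and the one for $(b_i)$, the whole cost is at most $N/4$.

Since $N\ge\kappa$ and $k\ge2$, we have $\delta_l\le C_4s_l$ and $\delta_l\le C_42^{l/20}N^{-1/k}$. So class $l$ contributes to the left side of \eqref{eq:ineqs} at most
\[
Ck\sqrt{m_ls_l\delta_l^3}\le Ck\,\kappa^{\frac{k-1}{2k}}N^{-\frac{k+3}{2k}}\,2^{-7l/40}=CkR(N)\,2^{-7l/40}.
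\]
Summing over $l$ completes the proof.
\end{proof}

\section{A lower bound for two-stage linear programs}\label{sec:lp}

Both of our lower bounds for CVaR place about $J_*=\min\{n,\kappa\}$ independent problems in different parts of $B$. Note that
\begin{equation}\label{eq:Rform}
R(n)=J_*^{-2/k}\,(J_*/n)^{\frac{k+3}{2k}} .
\end{equation}

Given $M\ge1$, choose centres $c_1,\dots,c_M\in B/2$ at pairwise distances at least $\rho=M^{-1/k}/2$. Put
\[
w=\frac{\rho}{4\sqrt k},\qquad h=\frac{w\rho}{8}=c_kM^{-2/k},\qquad U_j=c_j+w[-1,1]^k\subseteq B,
\]
\[
A_j(x)=c_j\cdot x-|c_j|^2/2,\qquad v_j(x)=(x-c_j)/w .
\]
Then
\begin{equation}\label{eq:sep}
A_j(x)+h\big(1+|v_j(x)|\big)\le A_{j'}(x)\qquad\text{for }x\in U_{j'},\ j\ne j'.
\end{equation}
To see this, let $d=|c_j-c_{j'}|$. We have $|x-c_{j'}|\le d/4$, so $A_{j'}(x)-A_j(x)\ge d^2/4$. On the other hand $h(1+|v_j(x)|)\le2hd/w\le d^2/4$. Note also that $A_j+h\,\psi(v_j)$ is $1$-Lipschitz whenever $\psi$ is.

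We use the theorem of Bourgain, Lindenstrauss and Milman \cite{BLM} on approximating a ball by zonotopes: for all $n\ge1$, weights $w_i\ge0$ and points $\theta_i$ on the unit sphere $S^k\subset\rr^{k+1}$,
\begin{equation}\label{eq:blm}
\sup_{Y\in S^k}\Big|\sum_{i=1}^nw_i|\theta_i\cdot Y|-1\Big|\ge c_kn^{-\frac{k+3}{2k}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $J=\min\{n,\lfloor\kappa\rfloor\}$ and $M=J(k+2)+1$. Label all but one of the centres by pairs $(j,l)$ with $1\le j\le J$ and $0\le l\le k+1$. Let $A$ be the maximum of all $M$ affine functions. For $l\ge1$, let $Y_l(v)\in\rr^{k+1}$ be obtained from $v$ by inserting a $1$ in position $l$ and dividing by $\sqrt{k+1}$.

Let $\Xi$ consist of a point $0$ and the pairs $(j,\theta)$ with $\theta\in S^k$. Put $f(x,0)=A(x)$ and
\[
f(x,(j,\theta))=\max\Big\{A(x),\ A_{j0}(x)+h,\ \max_{l\ge1}\big[A_{jl}(x)+h\,|\theta\cdot Y_l(v_{jl}(x))|\big]\Big\}.
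\]
This is a maximum of finitely many affine functions of $x$, and so it is the value of a linear recourse problem. Under $P$, each group $j$ has probability $1/(2\kappa)$ with $\theta$ uniform, and the remaining probability is at $0$.

Let $Q$ be a scenario set of size $n$, with error $\varepsilon$. Some group $j$ contains at most $n/J$ of its atoms. Denote them by $(j,\theta_i)$ and their probabilities by $w_i/\kappa$. By \eqref{eq:sep}, all scenarios outside this group have loss $A$ on each $U_{jl}$.

On $U_{j0}$ we have $F_P=A+h/2$ and $F_Q=A+h\min\{1,\sum_iw_i\}$. So either $\varepsilon\ge h/2$, which suffices, or $\sum_iw_i<1$. In the second case, for $x\in U_{jl}$ with $l\ge1$ and $Y=Y_l(v_{jl}(x))$,
\[
F_Q(x)-F_P(x)=h\Big(\sum_iw_i|\theta_i\cdot Y|-a_k|Y|/2\Big),
\]
where $a_k$ is the mean of the absolute value of one coordinate on $S^k$. Up to sign, every unit vector is such a $Y$ multiplied by a factor at most $\sqrt{k+1}$. By \eqref{eq:blm} and \eqref{eq:Rform},
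\[
\varepsilon\ge c_kh\,(J/n)^{\frac{k+3}{2k}}\ge c_kR(n).\qedhere
\]
\end{proof}

The bound also applies to decisions. At the unused centre $x_0$, every scenario set is exact. Let $x_1$ be a point where the error of $Q$ is attained. Take $\{x_0,x_1\}$ as the feasible set, with a linear first-stage cost that makes both points optimal under $Q$. One of them then has a true optimality gap of at least $c_kR(n)$.

\section{A lower bound for the portfolio selection problem}\label{sec:portfolio}

Invest $x_1,\dots,x_k$ in $k$ assets and the rest of a unit budget in one more asset. After a linear change in the vector of returns, the loss is $f(x,\xi)=\xi_0+\xi'\cdot x$ with $\xi=(\xi_0,\xi')\in\rr^{k+1}$. Here it is natural to use artificial scenarios, such as the aggregated scenario of \cite{FTW}. They improve the worst-case error by at most a logarithmic factor.

\begin{theorem}\label{thm:portfolio}
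Let $k\ge1$, $n\ge4$ and $1/2\le\beta<1$. There is a compactly supported distribution with $|\xi'|\le1$ for which every probability measure with at most $n$ atoms in $\rr^{k+1}$ has error at least
\[
c_kR(n)\,(\log n)^{-\frac{k+3}{2k}} .
\]
\end{theorem}

\begin{proof}
We identify outcomes with affine functions of $x$. Take $M=J=\min\{n,\lfloor\kappa/2\rfloor\}$ centres as in Section~\ref{sec:lp}. Let $\nu_1,\dots,\nu_J$ be nonnegative measures of mass at most $1$ on $S^{k-1}\times[-1,1]$. Give probability $1/\kappa$ to each $A_j$. Distribute the functions $A_j+h(\theta\cdot v_j-b)$ according to $\nu_j(d\theta,db)/\kappa$, and put the remaining probability on $A_1$. By \eqref{eq:sep}, for $x=c_j+wv$ with $v\in B$, the threshold $\alpha=A_j(x)$ is optimal, so
\begin{equation}\label{eq:ridge}
F_P(x)=A_j(x)+h\int(\theta\cdot v-b)_+\,d\nu_j .
\end{equation}

We next show that differences of such functions realize many sign patterns, using a known ridge representation (see \cite{MSX}). Let $\psi$ be real, smooth and compactly supported. Fourier inversion in polar coordinates gives
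\[
\psi(v)=\int_{S^{k-1}}\psi_\theta(\theta\cdot v)\,d\theta,\qquad\psi_\theta(u)=c_k\int_\rr|t|^{k-1}\hat\psi(t\theta)e^{itu}\,dt .
\]
By Plancherel's theorem, $\int\|\psi_\theta''\|_2^2\,d\theta$ is a constant multiple of $\mathcal N^2:=\int|y|^{k+3}|\hat\psi(y)|^2dy$. Apply Taylor's formula to each $\psi_\theta$ at $-1$. It shows that on $B$ the function $\psi$ equals an affine function plus $\int(\theta\cdot v-b)_+\,d\nu$, for a signed measure $\nu$ of total variation at most $C_k\mathcal N$.

Choose $m$ points of $B$ at pairwise distances at least $\gamma=m^{-1/k}$. Let $\psi$ be a sum of translates of one smooth bump of height $1$, scaled to radius $\gamma/2$, centred at these points and with arbitrary signs. The supports are disjoint. So $\|\psi\|_2\le C_k$, and the derivatives of order $k+3$ have $L^2$ norm at most $C_k\gamma^{-(k+3)}$. The Cauchy--Schwarz inequality gives $\mathcal N^2\le C_k\gamma^{-(k+3)}$.

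Put $\lambda=c_k\gamma^{(k+3)/2}$, with $c_k$ small. Represent $\lambda\psi$ in this way for each $j$, and split each measure into its positive and negative parts. We obtain $Jm$ fixed test decisions, $m$ in each $U_j$, with the following property. For every sign pattern on them there are distributions $P^\pm$ as in \eqref{eq:ridge} and affine functions $L_j$ such that
\[
F_{P^+}-F_{P^-}+L_j=\pm h\lambda
\]
at the test decisions in $U_j$, with the prescribed signs.

Suppose that all these distributions have approximations $Q^\pm$ with $n$ atoms and error less than $h\lambda/2$. Then $F_{Q^+}-F_{Q^-}+L_j$ realizes all $2^{Jm}$ sign patterns. This expression has at most $D=3n(k+2)$ real parameters. By Warren's theorem \cite{Warren,PR}, any $M'$ polynomials of degree at most two in $D$ variables realize at most $(CM')^D$ patterns of signs, zeros included.

We apply this twice. The orderings of the scenario losses under $Q^+$ and $Q^-$ at all test decisions are determined by the signs of at most $2n^2Jm$ linear functions of the parameters. Once these are fixed, $F_{Q^\pm}(x)=\min_iG_{Q^\pm}(x,f(x,\xi_i^\pm))$ is a minimum of $n$ fixed quadratic polynomials at each test decision. The signs of $F_{Q^+}-F_{Q^-}+L_j$ are then determined by those of $n^2Jm$ quadratics. Hence
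\[
2^{Jm}\le(Cn^2Jm)^{2D}.
\]
This fails for $m=\lceil C_kn\log n/J\rceil$ with $C_k$ large. So one of the distributions has no approximation with error less than
\[
h\lambda/2\ge c_kJ^{-2/k}\big(J/(n\log n)\big)^{\frac{k+3}{2k}},
\]
and \eqref{eq:Rform} completes the proof.
\end{proof}

\section{Value-at-risk}\label{sec:var}

The other standard tail risk measure is the value-at-risk (VaR), which is the $\beta$-quantile of the loss. It needs many more scenarios than CVaR.

\begin{proposition}
Define the error with VaR in place of CVaR, and let $n\ge3$. Every admissible problem has a scenario set of size $n$ with error at most $Cn^{-1/k}$. For some admissible problem, every scenario set of size $n$ has error at least $n^{-1/k}/4$.
\end{proposition}

\begin{proof}
Let $\delta=9n^{-1/k}$. Take a $\delta$-net $(x_j)$ of $B$ with at most $(3/\delta)^k$ points, or the single point $0$ if $\delta\ge1$. Let $v_j$ be the VaR of $x_j$. By Richter's theorem, $n$ atoms can reproduce the probabilities of all the events $f(x_j,\xi)\le v_j$ and $f(x_j,\xi)\le v_j-\delta$. This preserves each $v_j$ within $\delta$. As VaR is $1$-Lipschitz in $x$, the error is at most $3\delta$.

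For the lower bound, put $\delta=(n+1)^{-1/k}/2$ and choose $n+1$ points $c_j\in B$ at pairwise distances at least $2\delta$. Let $\gamma>0$ be small. The loss is $-1$ with probability $\beta-\gamma$, it is $|x-c_j|-\delta$ with probability $\gamma$ for each $j$, and it is $0$ otherwise. The VaR of each $c_j$ is $-\delta$. A scenario set of size $n$ omits some $j$. Its VaR at $c_j$ then lies in $\{-1,0\}\cup[\delta,\infty)$, so its error is at least $\delta$.
\end{proof}

\section{Conclusions}\label{sec:conc}

For convex Lipschitz losses with a fixed number of decision variables, we have determined how far problem-driven scenario generation can go for CVaR. The answer depends on the accuracy, the tail probability and the number of decisions, and not on the dimension of the uncertainty. It changes form when the number of scenarios passes $1/(1-\beta)$. Risk regions remain central to the argument, but in a graded form, which is informative even when every outcome lies in the tail of some decision.

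Several questions remain. The constant in our upper bound is linear in $k$, but we have not made the constant in the lower bound explicit. For portfolio selection with arbitrary scenarios, a logarithmic gap is left. The scenario sets are built for one level $\beta$, and the optimal rate for general spectral risk measures is open. Finally, we have not tested Algorithm~\ref{alg} numerically. Its constraint set grows exponentially with $k$, so large problems would require constraint generation.

\appendix

\section{Smoothing of convex functions}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The conjugate $H^*$ is bounded below, and its domain $Y$ is a convex subset of $B$. Let $dy$ be Lebesgue measure on the affine hull of $Y$, or a unit mass if $Y$ is a point. Define
\[
\Phi(x)=T\log\int_Y\exp\Big(\frac{x\cdot y-H^*(y)}T\Big)dy,\qquad V_x(y)=\frac{H(x)+H^*(y)-x\cdot y}{T}\ge0 .
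\]
Let $\pi_x$ be the probability measure on $Y$ with density proportional to $e^{-V_x}$. Its mean is $\bar y=\nabla\Phi(x)\in B$, and its covariance matrix is $T\nabla^2\Phi(x)$. Fix a vector $v$, and let $S(x)^2=T\,v^{\top}\nabla^2\Phi(x)v$ be the variance of $v\cdot y$ under $\pi_x$.

Suppose $V_x(g)\le k+1$. Put $\theta=1/(k+1)$ and $\Theta(y)=(1-\theta)y+\theta g$. This map sends $Y$ into itself and has Jacobian at least $(1-\theta)^k\ge1/e$. By convexity, $V_x(\Theta(y))\le V_x(y)+1$. A change of variables and Jensen's inequality give
\[
S(x)^2\ge e^{-2}\int\big(v\cdot(\Theta(y)-\bar y)\big)^2d\pi_x(y)\ge e^{-2}\theta^2\big(v\cdot(g-\bar y)\big)^2 .
\]
Thus $|v\cdot(g-\bar y)|\le e(k+1)S(x)$.

This applies to any $y\in\partial H(x)$, for which $V_x(y)=0$. It also applies to any $g\in\partial\phi(x)$ when $\phi(x)-H(x)\ge-kT$. Indeed, $H\ge\phi-T$ gives $H^*(g)\le g\cdot x-\phi(x)+T$, and so $V_x(g)\le k+1$. For such $y$ and $g$ we obtain
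\[
|v\cdot(g-y)|\le2e(k+1)S(x)\le11kS(x).
\]

Take $v=x'-x$. The function $t\mapsto u(x+tv)$ is Lipschitz on $[0,1]$, and by the last inequality its derivative is almost everywhere at most $11kS(x+tv)$ in absolute value. By the Cauchy--Schwarz inequality,
\[
|u(x')-u(x)|^2\le121k^2\int_0^1S(x+tv)^2dt=121k^2\,T\,(\nabla\Phi(x')-\nabla\Phi(x))\cdot v.\qedhere
\]
\end{proof}

\section{Linear programs with a random objective}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
We follow the argument of \cite{ES}. An inequality with $b<|w|$ costs at least $e^{-1/2}$, so there are fewer than $0.42N$ of these. Let $Z$ be a set of at most $c_0N$ indices, where $c_0\le0.08$. Let $V$ be the subspace on which $w\cdot\chi=0$ for all these inequalities and $\chi_i=0$ for $i\in Z$. It has dimension at least $N/2$.

Each remaining inequality has cost $\epsilon\le e^{-1/2}$. Under the standard Gaussian measure on $V$, it holds with probability at least $1-\epsilon\ge e^{-2\epsilon}$. By \v{S}id\'ak's lemma \cite{Sidak}, the measure of an intersection of symmetric slabs is at least the product of their measures. So $K\cap V$ has measure at least $e^{-N/2}$. Therefore
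\[
K_Z:=K\cap V\cap\{|\chi|\le3\sqrt N\}
\]
has measure at least $e^{-N/2}-e^{-2N}\ge e^{-N}$, and hence volume at least $e^{-N}$ in $V$.

Urysohn's inequality says that among convex bodies of a given volume the ball has the least mean width. It gives $\E\max_{\chi\in K_Z}\Gamma\cdot\chi\ge c_1N$ for an absolute constant $c_1>0$. This maximum is a $3\sqrt N$-Lipschitz function of $\Gamma$. By Gaussian concentration, it is below $c_1N/2$ with probability at most $\exp(-c_1^2N/72)$.

Choose $c_0$ so small that there are at most $\exp(c_1^2N/144)$ sets $Z$, and put $A=2/c_1$. For large $N$, with probability at least $1/2$,
\[
\max_{\chi\in AK_Z}\Gamma\cdot\chi\ge N\ \text{ for every }Z,\qquad\text{and}\qquad\sum_i|\Gamma_i|<N .
\]
On this event, suppose that a maximizer $\chi$ over $K'\cap[-1,1]^N$ equals $\pm1$ only on a set $Z$ of at most $c_0N$ indices. By convexity, $\chi$ remains optimal when the bounds on the other coordinates are dropped. The enlarged feasible set contains $AK_Z$. So $\Gamma\cdot\chi\ge N>\sum_i|\Gamma_i|$, which is impossible in $[-1,1]^N$.
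\end{proof}

\end{document}
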